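\documentclass[twocolumn,amsmath,amssymb,floatfix]{revtex4}

\begin{document}

\title{Exact solution of percolation in the exponential random graph with
degree-degree correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve bond percolation in the exponential random graph model with Poisson
degrees and a coupling $J$ between the degrees of neighboring nodes.
Simulations have suggested that for $J>0$ this model shares the anomalous
transition and the critical non-percolating phase of growing networks. We
prove that it has neither. The threshold is positive and the transition is of
mean field type for every $J$. The sign of $J$ matters below the threshold.
For $J\le0$ cluster sizes have an exponential tail. For $J>0$ the tail is
$s^{-(1+o(1))\ln\ln s/(2J)}$ throughout the non-percolating phase, and the
largest cluster among $N$ nodes has size $N^{(2J+o(1))/\ln\ln N}$. For the
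assortative network that was simulated we prove that the threshold is below
$0.069$, whereas the numerical estimate was $0.20(2)$, and we show why the
simulations could not detect it.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
When links are deleted from a network at random, its giant cluster disappears
at a threshold value $p_c$ of the number $p$ of links per node. This
transition is described by the density $P$ of the largest cluster, the number
$n(s)$ of clusters of size $s$ per node, and the mean size $S=\sum_s s^2n(s)$
of finite clusters~\cite{Stauffer}. We will also use the tail
$F(s)=\sum_{s'\ge s}s'n(s')$.

The Erd\H{o}s-R\'enyi (ER) network has the mean field behavior:
(i)~$P\sim(p-p_c)^\beta$ with $\beta=1$.
(ii)~$S\sim|p-p_c|^{-\gamma}$ with $\gamma=1$.
(iii)~$F(s)\sim s^{2-\tau}$ with $\tau=5/2$ at $p_c$, with exponential decay
below $p_c$. Growing networks have instead a transition of
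Berezinskii-Kosterlitz-Thouless (BKT)
type~\cite{Callaway01,Dorogovtsev01,JKim02}. There $P$ has an essential
singularity, $S$ stays finite, and $n(s)$ is a power law for all $p\le p_c$.

To test whether assortative mixing causes this difference, Noh~\cite{Noh07}
introduced an exponential random graph (ERG) model. One takes the degrees
$k_i$ of an ER network with $N$ nodes and $p_0N$ links. Each simple graph $G$
with these degrees is given the weight $e^{-H(G)}$, where
\begin{equation}\label{H}
H(G)=-J\sum_{\{i,j\}\in G}k_ik_j .
\end{equation}
Simulations at $p_0=2$ gave mean field exponents for $J=-1$. For $J=1$ they
indicated $p_c=0.20(2)$, a finite $S$, and power laws with varying exponents
below $p_c$. It was concluded that positive correlation changes the
universality class.

This conclusion has remained unsettled. Kim and Noh~\cite{KimNoh} suggested
that it reflects a global structural correlation. Valdez {\it et
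al.}~\cite{Valdez11} found that the observed behavior depends on the rewiring
algorithm. Mizutaka and Hasegawa~\cite{Mizutaka} simulated Poisson networks
with a prescribed joint degree distribution, found strong finite size effects,
and argued for mean field exponents.

Analytic work takes the joint degree distribution as
given~\cite{Newman02,Vazquez03,Goltsev08,Valdez26}. The closest to ours is
that of Goltsev, Dorogovtsev, and Mendes~\cite{Goltsev08}, who gave three
spectral conditions for correlations to be irrelevant. We will see that their
third condition fails in the ERG model for every $J\neq0$. The rigorous
results on multipartite graphs~\cite{Gamarnik,Maitra} assume finitely many
node types, whereas the question here is decided by unboundedly large degrees.

In this work we solve the model, starting from the ensemble~(\ref{H}) at
finite $N$. Let $c=2p_0$ be the mean degree, and let each link be retained
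independently with probability $t=p/p_0$. We prove three results.

(A) For every real $J$, $P$ and $n(s)$ converge in probability as
$N\to\infty$. We define $S$ and $F$ from the limiting $n(s)$. There is a
number $0<\lambda<\infty$ such that $P>0$ exactly when $p>p_c=p_0/\lambda$.
Suppose that $p_c<p_0$, which holds for all $J$ when $p_0=2$, and put
$\Delta=p/p_c-1$. Then
\begin{align}
P&\simeq \frac{2cM_1M_2}{M_3}\,\Delta &&(\Delta\downarrow0),\label{RP}\\
S&\simeq \frac{cM_1^2}{M_2}\,|\Delta|^{-1} &&(\Delta\to0),\label{RS}\\
F(s)&\simeq c\sqrt{\frac{2M_1^3}{\pi M_3}}\;s^{-1/2}
&&(\Delta=0,\ s\to\infty).\label{RF}
\end{align}
Here $\simeq$ means that the ratio tends to one. The constants $M_i$ are
finite and positive, and are given in Eq.~(\ref{M}).

(B) Let $0<p<p_c$. For $J\le0$, $F(s)$ decays exponentially. For $J>0$,
\begin{equation}\label{Rtail}
\ln F(s)\simeq-\frac{\ln s\,\ln\ln s}{2J},
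\end{equation}
and the size of the largest cluster satisfies, in probability,
\begin{equation}\label{Rmax}
\ln s_{\max}\simeq\frac{2J\ln N}{\ln\ln N}.
\end{equation}

(C) For $J\ge1$, with $\kappa=ce^{4J}$,
\begin{equation}\label{Rlambda}
\lambda\ge ce^{2J}\,\frac{1-2c^{-1/2}e^{-\kappa/2}}{\sqrt{1+3/\kappa}} .
\end{equation}
In particular $p_c<0.069$ at $p_0=2$ and $J=1$.

Result (A) confirms the mean field behavior reported in Ref.~\cite{Noh07} for
$J<0$ and disproves the new universality class for $J>0$. Result (B)
identifies the anomaly that assortativity does produce. To our knowledge it
has not been predicted before.

Section~\ref{sec2} determines the structure of the ensemble.
Section~\ref{sec3} proves (A)--(C), and Sec.~\ref{sec4} discusses them.
Throughout, $C$ and $a$ are positive constants that may change from line to
line. They may depend on fixed parameters, but not on $N$ or on the degrees
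$k,l$.

\section{Exponential random graph model}\label{sec2}
Let $P_{\rm deg}(k)=e^{-c}c^k/k!$, and let $q_k=kP_{\rm deg}(k)/c$ for
$k\ge1$. We write $\langle f\rangle=\sum_kq_kf_k$. We will show that the
degrees at the two ends of a link have the limiting distribution
\begin{equation}\label{e}
e_{kl}=x_kx_le^{Jkl},\qquad\sum_le_{kl}=q_k .
\end{equation}
Such product forms are familiar from Gibbs ensembles of networks~\cite{Berg02}
and from matrix scaling~\cite{Sinkhorn}. What we need is the behavior at large
degrees. Define the conditional distribution and the branching
matrix~\cite{Goltsev08} by
\begin{equation}
W_{kl}=e_{kl}/q_k,\qquad B_{kl}=W_{kl}\,(l-1).
\end{equation}
Note that $\langle f\,Wg\rangle=\langle g\,Wf\rangle$ and $W_{kl}\le q_l/q_k$.

\subsection{Joint degree distribution}\label{sec2.1}
Equation~(\ref{e}) has a positive solution. Restricted to $k,l\le n$, it is
the stationarity condition, with $x_k=e^{\zeta_k}$, for
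$\frac12\sum e^{\zeta_k+\zeta_l+Jkl}-\sum q_k\zeta_k$. This function has a
minimum because its diagonal terms make it diverge at infinity. The bounds
$x_k^2\le q_ke^{-Jk^2}$ and $e_{kl}\le q_l$ let us take $n\to\infty$ along a
subsequence by dominated convergence. We fix any solution. Its uniqueness
will follow from Sec.~\ref{sec2.2}.

For $J\le0$, write $e_{kl}=z_kz_le^{J(k-1)(l-1)}$. The equation for $k=1$
gives $\sum_lz_l=q_1/z_1$. The equation for general $k$ then gives
$z_1\le q_k/z_k\le q_1/z_1$. Hence
\begin{equation}\label{eneg}
a\le\frac{e_{kl}}{q_kq_l\,e^{J(k-1)(l-1)}}\le C\qquad(J\le0).
\end{equation}

For $J>0$, write
\begin{equation}\label{u}
e_{kl}=\sqrt{q_kq_l}\,u_ku_l\,e^{-J(k-l)^2/2},\quad
b_k=\frac{\ln(k/c)}{2J}.
\end{equation}
Since $e_{kk}\le q_k$, we have $u_k\le1$. The key estimate is
\begin{equation}\label{uasym}
\ln u_k=-Jb_k^2/4+O(\ln k).
\end{equation}

To prove it, set $b=b_k$ and $l=k-d$. From $q_{k+1}/q_k=c/k$ we have
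$\sqrt{q_l/q_k}\le e^{Jbd}$ for all $l$, so that
\begin{equation}\label{Wraw}
W_{kl}\le u_ku_l\,e^{Jb^2/2}\,e^{-J(d-b)^2/2}.
\end{equation}
Thus the terms with $d>\ln^2k$ contribute $O(1/k)$ to $\sum_lW_{kl}=1$. So do
the terms with $d<0$, because $W_{kl}\le q_l/q_k$. Define
\[
e^{\Lambda(b)}=\sum_{d\in\mathbb Z}e^{Jbd-Jd^2/2},\quad
g_b(d)=e^{Jbd-Jd^2/2-\Lambda(b)}.
\]
The function $\Lambda(b)-Jb^2/2$ is smooth and periodic, and $g_b$ is a
discrete Gaussian with mean $b+O(1)$ and bounded variance. For
$0\le d\le\ln^2k$, Taylor expansion gives
\begin{align*}
\tfrac12\ln(q_{k-d}/q_k)&=Jbd-d^2/(4k)+O(d/k),\\
\tfrac12[\Lambda(b_k)-\Lambda(b_{k-d})]&=bd/(4k)+O(d/k).
\end{align*}
In terms of $\delta_k=\ln u_k+\Lambda(b_k)/2$, the normalization becomes
\begin{equation}\label{norm}
\sum_{0\le d\le\ln^2k}g_b(d)\,e^{\eta(d)+\delta_k+\delta_{k-d}}=1+O(1/k),
\end{equation}
where $\eta(d)=d(b-d)/(4k)+O(d/k)$. The terms of order $b^2/k$ cancel in
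$\eta$, and $\sum_dg_b(d)|\eta(d)|\le C_0b/k$ for large $k$.

We claim that $|\delta_k|\le C_1\ln k+C_2$ with $C_1=C_0+1$. Choose $C_2>0$
so that this holds below a large degree $k_0$, and suppose that $k\ge k_0$ is
the first violation. If $\delta_k>0$, then $\delta_k+\delta_{k-d}\ge C_1d/k$
in every term of Eq.~(\ref{norm}). The sum is then at least $1+b/k-O(1/k)$.
If $\delta_k<0$, it is likewise at most $1-b/k+O(1/k)$. The error terms do not
depend on $C_2$, and $b_k\to\infty$. Both cases therefore contradict
Eq.~(\ref{norm}) when $k_0$ is large. This proves Eq.~(\ref{uasym}).

In Eq.~(\ref{Wraw}) we now use Eq.~(\ref{uasym}) for $l\ge k/2$, and
$u_ku_l\le1$ for $l<k/2$. For $k\ge2$ this gives
\begin{equation}\label{Wpos}
W_{kl}\le k^{C}e^{-J(k-l-b_k)^2/4}\qquad(J>0).
\end{equation}
Hence the neighbors of a node of large degree $k$ have degree
$k-b_k+O(\sqrt{\ln k})$. Despite the assortative coupling, they lie below it
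by a distance that diverges with $k$.

Fix $\sigma>\max\{2J,0\}$ and put $\omega_k=e^{\sigma k}$. Then
\begin{equation}\label{compact}
(B\omega)_k/\omega_k\to0\qquad(k\to\infty).
\end{equation}
For $J\le0$ this follows from $W_{kl}\le Cq_l$. For $J>0$, choose
$\epsilon>0$ with $(1-\epsilon)\sigma>2J$. The terms with
$d\ge(1-\epsilon)b_k$ contribute at most $ke^{-(1-\epsilon)\sigma b_k}$, which
tends to zero. By Eq.~(\ref{Wpos}) the remaining terms vanish faster than any
power of $k$.

\subsection{Finite networks}\label{sec2.2}
Result (B) involves nodes of nearly maximal degree, so we need to control
the finite ensemble even where degree classes are small. Put
\[
K=\lfloor\ln N\rfloor,\qquad\Gamma=\exp(\ln^3K).
\]
The scale $\Gamma$ exceeds $e^{C\ln^2K}$ for every $C$, while
$\ln\Gamma=o(\ln N/\ln\ln N)$. Bernstein's inequality for a binomial or
Poisson variable $Y$ with mean $\mu$ gives, for $\alpha\ge1$,
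\begin{equation}\label{Bern}
\Pr[\,|Y-\mu|>\alpha(\sqrt\mu+1)\,]\le2e^{-\alpha/4}.
\end{equation}

Give each node of degree $k$ that many stubs of class $k$, and let $D_k$ be
the number of stubs in the class. The ER network is a multigraph with
independent links, conditioned on being simple, which has probability bounded
away from zero. The degrees of that multigraph are independent Poisson
variables conditioned on their sum, an event with probability of order
$N^{-1/2}$. Using Eq.~(\ref{Bern}) with $\alpha=K^2$, we may therefore assume
that no degree exceeds $K$ and that
\begin{equation}\label{D}
|D_k-cNq_k|\le K^3(\sqrt{Nq_k}+1)\qquad(k\le K).
\end{equation}

We use the standard tools of pairings and switchings~\cite{Wormald}. Let
$\mathbb Q$ be the distribution on all pairings of the stubs with weight
$e^{-H}$. The ERG model is $\mathbb Q$ conditioned on the graph being simple.
Let $m_{kl}=m_{lk}$ count the links between classes $k$ and $l$. Put
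$\hat m_{kl}=m_{kl}$ for $k\ne l$ and $\hat m_{kk}=2m_{kk}$. Since $H$ depends
only on $m$, the pairing is uniform given $m$. It is generated by listing the
links and assigning, independently for each $k$, the link ends of class $k$ to
the stubs of class $k$ by a uniform bijection.

We first bound the cost of requiring a simple graph. Given $m$, two specified
ends of class $k$ fall on the same node with probability $O(k/D_k)$. Also
$m_{kl}\le\min\{D_k,D_l\}$. The expected number of loops and pairs of parallel
links is thus $O(K^4)$, so with probability at least $1/2$ there are at most
$CK^4$ of these defects. A defective link $\{i,j\}$ can be rewired with a link
$\{i',j'\}$, $i'\ne j'$, whose ends are neither equal nor adjacent to $i$ or
$j$. This lowers the number of defects and changes the weight by a factor of
at most $e^{|J|K^2}$. It can be undone in at most $CN^2$ ways. Repeating it at
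most $CK^4$ times yields
\begin{equation}\label{simple}
\mathbb Q(\text{simple})\ge e^{-CK^6}=e^{-o(\Gamma)}.
\end{equation}

Next we locate $m$. The number of pairings with a given $m$ is
$\prod_kD_k!/(\prod_{k\le l}m_{kl}!\prod_k2^{m_{kk}})$. So under $\mathbb Q$
the $m_{kl}$ with $k\le l\le K$ are independent Poisson variables with means
\[
\mu_{kl}=cNe_{kl}\quad(k<l),\qquad\mu_{kk}=cNe_{kk}/2,
\]
conditioned on $\sum_l\hat m_{kl}=D_k$ for all $k$. We bound the probability
of this condition by exhibiting one matrix $m^*$ that satisfies it.

Put $\epsilon_k=\min\{1,K^4/\sqrt{Nq_k}\}$, and start with
$\lfloor(1-\max\{\epsilon_k,\epsilon_l\})\mu_{kl}\rfloor$ links between
classes $k$ and $l$. By Eq.~(\ref{D}) this uses at most $D_k$ stubs of class
$k$. Since $\mu_{kl}\le cN\min\{q_k,q_l\}$, each entry is within
$CK^4\sqrt{\mu_{kl}}+1$ of $\mu_{kl}$. At most $K^6(\sqrt{Nq_k}+1)$ stubs of
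class $k$ are left over.

For $J>0$, pair the leftover stubs within their class, and pair the odd ones
out arbitrarily. Here $e_{kk}\ge q_ke^{-C\ln^2K}$ by Eq.~(\ref{uasym}). For
$J\le0$, attach them to class $1$ and readjust $m_{11}$, which is of order
$N$. Here $e_{1k}\ge aq_k$ by Eq.~(\ref{eneg}). In both cases
\[
|m^*_{kl}-\mu_{kl}|\le e^{C\ln^2K}(\sqrt{\mu_{kl}}+1).
\]
For a Poisson variable, $-\ln\Pr(Y=j)$ is at most $(j-\mu)^2/\mu+1+\ln(j+1)$
if $\mu\ge1$, and at most $1+j\ln[(j+1)/\mu]$ if $\mu<1$. Moreover
$\mu_{kl}\ge e^{-CK^2}$. Hence $m^*$ has probability $e^{-o(\Gamma)}$.

Call $m$ {\it regular} if
\begin{equation}\label{regular}
|m_{kl}-\mu_{kl}|\le\Gamma(\sqrt{\mu_{kl}}+1)\qquad(k,l\le K).
\end{equation}
By Eq.~(\ref{Bern}) this fails with $\mathbb Q$-probability at most
$e^{-\Gamma/5}$. Call an event {\it negligible} if its probability is at most
$e^{-a\Gamma}$ given any regular $m$. By Eq.~(\ref{simple}), irregular
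matrices and negligible events have vanishing probability in the ERG model. We
may thus work with the uniform pairing at a fixed regular $m$.

Reveal the cluster of a random node link by link. For fixed $k$ and $l$, a
stub of class $k$ leads to class $l$ with probability tending to $W_{kl}$. The
chance of closing a cycle in a bounded number of steps tends to zero. The
cluster therefore converges to that of the root in the following tree. The
root has degree $k$ with probability $P_{\rm deg}(k)$, and each further link
of a degree-$k$ node is retained with probability $t$ and leads to degree $l$
with probability $W_{kl}$. Let $Z$ be the size of the root's cluster.

Interchanging two stubs of a class, or changing the state of one link, alters
the number of clusters of size $s$ by a bounded amount. By the Azuma-Hoeffding
inequality, any count with this property deviates from its mean by
$\epsilon N$ with probability at most $e^{-aN}$, which is negligible. Hence
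$sn(s)\to\Pr(Z=s)$.

\section{Percolation transition}\label{sec3}
Let $Z_k$ be the number of nodes of the tree reached through one link of a
degree-$k$ node. For $0\le h<1$ put $\xi_k=1-E[(1-h)^{Z_k};Z_k<\infty]$. As in
Refs.~\cite{Newman02,Vazquez03},
\begin{equation}\label{xi}
\xi_k=t\sum_lW_{kl}\left[1-(1-h)(1-\xi_l)^{l-1}\right].
\end{equation}
At $h=0$ we have $\Pr(Z=\infty)=\sum_kP_{\rm deg}(k)[1-(1-\xi_k)^k]$. We first
treat all $J$ together, and then the two signs separately.

\subsection{Threshold and giant cluster}\label{sec3.1}
Let $X$ be the space of sequences with the norm $\|f\|=\sup_k|f_k|/\omega_k$.
By Eq.~(\ref{compact}), $B$ is the norm limit of its truncations to finitely
many rows, so it is compact on $X$. Its spectral radius $\lambda$ is finite
and at least $B_{22}>0$. A compact positive operator with nonzero spectral
radius has that radius as an eigenvalue, with a nonnegative
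eigenvector~\cite{Krein}. Thus $B\phi=\lambda\phi$ with $\|\phi\|=1$, and all
$\phi_k>0$ because all $W_{kl}>0$.

The symmetry of $W$ gives
$\langle(k-1)\phi\,Bf\rangle=\lambda\langle(k-1)\phi f\rangle$. This identity
turns $B|f|\ge\lambda|f|$ into an equality for any eigenvector $f$ with
eigenvalue $\lambda$. Such an $f$ cannot change sign, so it is a multiple of
$\phi$. The identity also excludes $(B-\lambda)f=\phi$. Hence $\lambda$ is a
simple isolated eigenvalue. Since $q_k$ decays faster than any exponential,
the constants
\begin{equation}\label{M}
\begin{gathered}
M_1=\langle\phi\rangle,\qquad M_2=\langle(k-1)\phi^2\rangle,\\
M_3=\langle(k-1)(k-2)\phi^3\rangle
\end{gathered}
\end{equation}
are finite.

The third condition of Ref.~\cite{Goltsev08} requires $\phi_k$ to have a
finite nonzero limit. For $J<0$, Eq.~(\ref{eneg}) gives $\phi_k\to0$. For
$J>0$, Eq.~(\ref{Wpos}) shows that such a limit would make $(B\phi)_k$ grow
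like $k$. The condition thus fails in both cases.

We will also use the symmetric matrix
\begin{equation}\label{T}
T_{kl}=e_{kl}\sqrt{(k-1)(l-1)/(q_kq_l)}\qquad(k,l\ge2).
\end{equation}
It has the positive eigenvector $\sqrt{(k-1)q_k}\,\phi_k$, so by the Schur
test its norm on $\ell^2$ is $\lambda$. In particular $\lambda$ does not
depend on $\sigma$. For a Poisson variable $j$ with mean $\mu$, the inequality
$1/j\le1/(j+1)+3/[(j+1)(j+2)]$ gives
\begin{equation}\label{inv}
E[1/j;\,j\ge1]\le1/\mu+3/\mu^2 .
\end{equation}
The trial vector $\sqrt{q_k/(k-1)}$ then yields
$\lambda\ge(1-2e^{-c})c^2/(c+3)$. This exceeds $2$ at $p_0=2$, for every $J$.

Put $t_c=1/\lambda$. Multiplying Eq.~(\ref{xi}) by $(k-1)q_k\phi_k$ and
summing over $k$, we obtain the exact relation
\begin{equation}\label{proj}
\langle\phi R\rangle=\Big(1-\frac{t_c}{t}\Big)\langle(k-1)\phi\xi\rangle
+h\langle\phi(1-\xi)^{k-1}\rangle ,
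\end{equation}
where $R_k=(1-\xi_k)^{k-1}-1+(k-1)\xi_k$ lies between $0$ and
$\binom{k-1}{2}\xi_k^2$. For $h=0$ and $t\le t_c$ it forces $\xi_k=0$ for
$k\ge3$, and then $\xi=0$ by Eq.~(\ref{xi}). For $t>t_c$, some finite
truncation of $T$ has an eigenvalue above $1/t$. The tree then contains a
supercritical branching process with finitely many types, so $\xi>0$.

For $h=0$ and $t>t_c$, $\xi$ is left-continuous in $t$. Indeed, its left limit
$\xi'$ also solves Eq.~(\ref{xi}), and $0<\xi'\le\xi$. With
$\Phi_k(x)=1-(1-x)^{k-1}$, the symmetry of $W$ gives
$\langle\xi\Phi(\xi')-\xi'\Phi(\xi)\rangle=0$. The ratio $\Phi_k(x)/x$ is
constant for $k\le2$ and strictly decreasing for $k\ge3$. So $\xi'_k=\xi_k$
for $k\ge3$, and then for all $k$ by Eq.~(\ref{xi}).

We now show that $s_{\max}/N\to\Pr(Z=\infty)$. The upper bound follows from
the convergence of $n(s)$. For the lower bound we adapt the sprinkling
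argument of Bollob\'as and Riordan~\cite{BR15}. Let $t>t_c$. Mark each
retained link between two nodes of degree $2$ with probability $\epsilon$, and
cut it into two marked stubs. Given the cut network, the marked stubs are
paired uniformly.

Call a cluster of the cut network large if it has at least $s$ nodes. There
are at most $2^{N/s}$ ways to divide the large clusters into two groups. If
both groups contain at least $\delta N$ marked stubs, the probability that no
marked link joins them is at most $e^{-\delta^2N/(2c)}$. Take
$s>4c/\delta^2$. Outside a negligible event, one cluster ${\cal C}$ of the
restored network then contains all but $3\delta N$ of the marked stubs of
large clusters.

Call a node anchored if its cut cluster is large and it reaches a marked stub
by a path of length at most $r$ through nodes of degree at most $r$. At most
$3\delta r^{r+1}N$ anchored nodes lie outside ${\cal C}$. By the concentration
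argument of Sec.~\ref{sec2.2}, the fraction of anchored nodes converges to
the corresponding probability in the tree.

In the tree, an infinite cut cluster almost surely contains a marked stub. To
see this, choose $k_0$ so that $(B\omega)_k\le\omega_k/2$ for $k\ge k_0$.
Branches confined to degrees $k\ge k_0$ have finite mean size. An infinite
cluster thus has infinitely many nodes with $2\le k<k_0$. Each has a chance,
bounded away from zero, of a child with a marked stub, and the conditional
Borel-Cantelli lemma applies.

Letting $\delta\to0$ and then $r\to\infty$, we find that $s_{\max}/N$ is
asymptotically at least the survival probability of the cut tree. This is at
least $\Pr(Z=\infty)$ at retention probability $(1-\epsilon)t$.
Left-continuity now gives $P=\Pr(Z=\infty)$.

\subsection{Critical behavior}\label{sec3.2}
We project on the leading eigenvector as in Ref.~\cite{Goltsev08}, using
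compactness to control the remainder. Let $(t,h)\to(t_c,0)$ through values
with $y=\|\xi\|>0$. Every pointwise limit of $\xi$ solves Eq.~(\ref{xi}) at
$(t_c,0)$ and so vanishes. Since $0\le\xi_k\le1$, it follows that $y\to0$.
Equation~(\ref{proj}) then gives $h=O(y^2+|\Delta|y)=o(y)$.

By Eq.~(\ref{xi}), $\xi\le B\xi+h$. With Eq.~(\ref{compact}) this shows that
$\xi_k/(y\omega_k)\to0$ uniformly as $k\to\infty$. Hence the family $\xi/y$ is
precompact in $X$. Any limit point $f$ is nonnegative, has norm one, and
satisfies $f=t_cBf$. Therefore $\xi/y\to\phi$. Dominated convergence in
Eq.~(\ref{proj}) gives
\begin{equation}\label{Landau}
\tfrac12M_3y^2=[1+o(1)]M_2\Delta\,y+[1+o(1)]M_1h .
\end{equation}
In the same way,
\begin{equation}\label{gen}
1-E[(1-h)^Z;Z<\infty]\simeq cM_1y .
\end{equation}

Setting $h=0$ proves Eq.~(\ref{RP}). Setting $\Delta=0$ gives
\[
\sum_{s\ge0}\Pr(Z>s)(1-h)^s\simeq c\sqrt{2M_1^3/M_3}\;h^{-1/2}.
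\]
By Karamata's theorem~\cite{Feller}, monotone coefficients whose series
behaves as $h^{-1/2}$ behave as $(\pi s)^{-1/2}$. This proves Eq.~(\ref{RF}).

For the mean size, set $h=0$, $\chi_k=E[Z_k;Z_k<\infty]$, and
$B'_{kl}=B_{kl}(1-\xi_l)^{l-2}$. Counting the nodes of a finite branch
generation by generation, we have
\begin{equation}\label{chi}
\chi=\sum_{n\ge0}(tB')^n\,tW(1-\xi)^{k-1},
\end{equation}
and $S=1-P+c\langle(1-\xi)^{k-1}\chi\rangle$. As $t\to t_c$,
Eq.~(\ref{compact}) implies that $B'\to B$ in norm. Thus $B'$ has a single
simple eigenvalue $\lambda'$ near $\lambda$. Its eigenvector $\phi'$ and its
spectral projection converge to those of $B$, and the rest of the resolvent
stays bounded near $\lambda$~\cite{Kato}. Since $0\le B'\le B$, $\lambda'$ is
the spectral radius of $B'$.

Below the threshold $B'=B$ and $1-t\lambda'=|\Delta|$. Above it, we use
\[
\lambda'\langle(k-1)\phi\phi'\rangle
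=\lambda\langle(k-1)(1-\xi)^{k-2}\phi\phi'\rangle .
\]
This gives $1-\lambda'/\lambda\simeq yM_3/M_2\simeq2\Delta$, so
$1-t\lambda'\simeq|\Delta|$ on this side too. The limiting projection is
$f\mapsto\phi\langle(k-1)\phi f\rangle/M_2$, and
$\langle(k-1)\phi\rangle=\lambda M_1$. Equation~(\ref{chi}) therefore gives
$|\Delta|\chi\to(M_1/M_2)\phi$ in $X$. This proves Eq.~(\ref{RS}) and
completes (A).

\subsection{Disassortative and neutral networks ($J\le0$)}\label{sec3.3}
For (B) we use an exploration bound that holds for either sign of $J$. Let
$t<t'<t_c$, and let $f\ge1$ satisfy $t'Bf\le f$. Explore a cluster one stub at
a time, giving weight $f_k$ to a stub of class $k$. The queue starts with the
stubs of the root, of total weight $V_0$. Each new node adds its other stubs.
Let $V$ be the total weight that has entered the queue, so that at most $1+V$
nodes have been found.

Examining a stub of class $k$ increases $V$ by an amount $Y$. In the tree its
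mean is at most $t(Bf)_k\le(t/t')f_k$. Suppose that, for some $\theta>0$ and
$\rho<1$, the conditional expectation at each step satisfies
\begin{equation}\label{mgf}
E[e^{\theta Y}]\le e^{\theta\rho f_k}
\end{equation}
as long as $V\le v$. Let $U$ be the weight of the examined stubs. Then
$e^{\theta(V-\rho U)}$ is a supermartingale, and $U\le v$ at the step where
$V$ first exceeds $v$. Hence
\begin{equation}\label{expl}
\Pr(V\text{ ever exceeds }v)\le e^{\theta V_0-\theta(1-\rho)v}.
\end{equation}

For $J\le0$ take $f=(1-t'B)^{-1}\mathbf 1$. Since $W_{kl}\le Cq_l$, the vector
$f$ is bounded and $Y$ has exponential moments uniformly in $k$. So
$E[e^{\theta Y}]\le1+\theta(t/t')f_k+C\theta^2$, and Eq.~(\ref{mgf}) holds for
small $\theta$. Averaging Eq.~(\ref{expl}) over the degree of the root gives
$F(s)\le Ce^{-as}$.

\subsection{Assortative networks ($J>0$)}\label{sec3.4}
The mechanism behind Eqs.~(\ref{Rtail}) and (\ref{Rmax}) is a cascade down
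the degrees. A node of degree $k$ starts about $k/b_k$ generations, each of
which multiplies the cluster by a factor of order $k$. Its cluster should thus
have about $k^{k/b_k}\approx e^{2Jk}$ nodes. We now prove matching bounds.

{\it Lower bounds.} Fix a small $\epsilon>0$ and start from a root of large
degree $k$. Call a stub at a node of degree $j\in[\epsilon k,k]$ successful if
its link is retained and leads to a previously untouched node with degree in
$[j-(1+\epsilon)b_k,j]$. These nodes form the next generation. By
Eq.~(\ref{Wpos}), a stub is successful with probability at least $t/2$. The
degrees remain in $[\epsilon k,k]$ for
\[
n=\left\lfloor\frac{(1-\epsilon)k}{(1+\epsilon)b_k}\right\rfloor
\]
generations. A generation of $N_i$ nodes provides at least $\epsilon kN_i/3$
trials. By the Chernoff bound, $N_{i+1}\ge t\epsilon kN_i/12$ except with
probability $e^{-akN_i}$. Except with probability $ne^{-akN_0}$, therefore,
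\begin{equation}\label{growth}
\ln\frac{N_n}{N_0}\ge[1-o(1)]\,\frac{1-\epsilon}{1+\epsilon}\,2Jk .
\end{equation}
In the tree take $N_0=1$ and $k=\lceil(1+3\epsilon)\ln s/(2J)\rceil$. Then
$F(s)\ge P_{\rm deg}(k)/2$ for large $s$. Since
$\ln P_{\rm deg}(k)\simeq-k\ln k$, this is the lower bound in
Eq.~(\ref{Rtail}).

In the finite network take $k=\lfloor(1-\epsilon)\ln N/\ln\ln N\rfloor$, and
start from $N_0=\lceil\Gamma\rceil$ nodes of degree $k$. Every class $j\le k$
has at least $N^{\epsilon-o(1)}$ stubs, and the exploration touches at most
$N_0k^{n+1}=N^{o(1)}$ nodes. By Eq.~(\ref{regular}) the success probability is
still at least $t/2$. A trial can now use up one additional stub, for which
the factor $1/3$ above leaves room. So the failure of Eq.~(\ref{growth}) is
negligible. One of the starting nodes lies in a cluster of size at least
$N_n/N_0$, which gives the lower bound in Eq.~(\ref{Rmax}).

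{\it Upper bounds.} Let $\sigma>2J$ and $f=(1-t'B)^{-1}\omega$, so that
$\omega\le f\le C\omega$. Explore only nodes of degree at most $k_1$. Then
$Y,V_0\le Ck_1e^{\sigma k_1}$, and Eq.~(\ref{mgf}) holds with
$\theta=ae^{-\sigma k_1}/k_1$ for small $a$. Equation~(\ref{expl}) becomes
\begin{equation}\label{cut}
\Pr(V\text{ ever exceeds }v)\le C\exp(-av\,e^{-\sigma k_1}/k_1).
\end{equation}

In the tree, the expected number of paths from the root with a specified
sequence of degrees is unchanged when the sequence is reversed, because
$kP_{\rm deg}(k)W_{kl}$ is symmetric. The expected number of degree-$l$ nodes
in the root's cluster is thus $P_{\rm deg}(l)(1+l\chi_l)$. Here
$\chi_l\le Ce^{\sigma l}$ by Eq.~(\ref{chi}). So the cluster contains a degree
above $k_1$ with probability at most $e^{-[1-o(1)]k_1\ln k_1}$. Take $v=s-2$
and $k_1=\lfloor\ln s/\sigma'\rfloor$ with $\sigma'>\sigma$. The
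bound~(\ref{cut}) is then at most $C\exp(-s^a)$. Letting $\sigma'\downarrow2J$
completes Eq.~(\ref{Rtail}).

In the finite network let $k_1$ be the largest degree with
$Nq_{k_1}\ge\Gamma^3$, so that $k_1\simeq\ln N/\ln\ln N$. The sequence
$q_ke^{\sigma k}$ is log-concave, so its minimum on $[1,k_1]$ is at an
endpoint. Hence
\begin{equation}\label{room}
Nq_k\ge\Gamma^3e^{\sigma(k_1-k)}\qquad(k\le k_1).
\end{equation}
Set $v=\Gamma^2e^{\sigma k_1}$. On examining a stub, decide first whether its
link is retained, and reveal its partner only if it is. All paired stubs of
classes $k\le k_1$ then belong to nodes already found. While $V\le v$ there
are $O(ve^{-\sigma k})$ of them in class $k$, which is $o(D_k)$ by
Eq.~(\ref{room}). A stub of class $k$ therefore leads to class $l$ with
probability at most $[1+o(1)]\hat m_{kl}/D_k$.

For any fixed $\epsilon>0$, Eq.~(\ref{regular}) gives
$\hat m_{kl}\le(1+\epsilon)cNe_{kl}+C\Gamma^2$. Consequently
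\[
E[Y]\le(1+2\epsilon)\,t(Bf)_k+\frac{C\Gamma^2K^2e^{\sigma k_1}}{Nq_k}.
\]
The last term is $o(f_k)$, uniformly in $k$, by Eq.~(\ref{room}). For small
$\epsilon$, Eqs.~(\ref{mgf}) and (\ref{cut}) thus remain valid. The failure
probability $Ce^{-a\Gamma^2/K}$ is negligible even after summing over all
roots.

Finally, by Eq.~(\ref{D}) at most $\Gamma^4$ stubs belong to nodes of degree
above $k_1$. Restoring those nodes joins at most $\Gamma^4$ of the clusters
just bounded, so
\[
s_{\max}\le\Gamma^4(v+2)=e^{[\sigma+o(1)]k_1}.
\]
Letting $\sigma\downarrow2J$ proves Eq.~(\ref{Rmax}) and completes (B).

{\it Location of the threshold.} By Eq.~(\ref{u}), $T=A{\cal G}A$ on
$\ell^2(\mathbb Z)$. Here ${\cal G}_{kl}=e^{-J(k-l)^2/2}$ is positive definite,
and $A$ is the bounded diagonal matrix with entries $\sqrt{k-1}\,u_k$ for
$k\ge2$ and zero otherwise. Let $\Sigma$ be the shift by two sites, which is
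unitary and commutes with ${\cal G}$. The matrix
$\tilde T=A{\cal G}^{1/2}\Sigma\,{\cal G}^{1/2}A$ has norm at most
$\|A{\cal G}^{1/2}\|^2=\lambda$. Its entries are
\[
\tilde T_{kl}=T_{kl}\,e^{2J(k-l)-2J}.
\]
Apply it to $\psi_l=e^{2Jl}\sqrt{q_l/(l-1)}$, $l\ge2$. The sum over $l$ can be
done with Eq.~(\ref{e}), without knowing $u$:
\begin{equation}\label{Tpsi}
(\tilde T\psi)_k=e^{2J(k-1)}\sqrt{(k-1)q_k}\,(1-W_{k1}).
\end{equation}

The weights $q_ke^{4Jk}$ have total mass ${\cal N}=q_1e^{4J+\kappa}$. After
normalization they make $k-1$ a Poisson variable with mean $\kappa=ce^{4J}$.
Equation~(\ref{inv}) gives $\|\psi\|_2^2\le{\cal N}(1+3/\kappa)/\kappa$. The
first term of Eq.~(\ref{Tpsi}) has squared norm $c{\cal N}$. Since $u_k\le1$,
the term containing $W_{k1}$ has squared norm at most
\[
q_1e^{4J}\sum_{j\ge1}je^{-J(j-2)^2}\le4{\cal N}e^{-\kappa}\qquad(J\ge1).
\]
Now $\lambda\ge\|\tilde T\psi\|_2/\|\psi\|_2$ gives Eq.~(\ref{Rlambda}). At
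$c=4$ and $J=1$ it reads $\lambda>29.3$, so $p_c<0.069$. This proves (C).

We can also see why the simulations missed this threshold. Take $p_0=2$,
$J=1$, and $p=0.1$, which lies in the percolating phase. Here $t=1/20$, so
nodes of degree at most $20$ have at most $19/20$ offspring on average. An
infinite cluster must therefore contain a node of degree $l>20$. Reversing the
path from the root to the first such node gives
\[
0<P\le\sum_{l>20}P_{\rm deg}(l)\Big(1+\frac{lt}{1-19t}\Big)<5\times10^{-8}.
\]
At the sizes $N\le10^6$ studied in Ref.~\cite{Noh07}, this density amounts to
less than one node.

\section{Summary and discussion}\label{sec4}
We have solved bond percolation in the ERG model with Poisson degrees. Its
transition has $\beta=\gamma=1$ and $\tau=5/2$ for either sign of the
correlation. In the assortative case a node of degree $k$ attaches to nodes
whose degree is smaller by about $\ln(k/c)/(2J)$. This drift prevents
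arbitrarily large degrees from sustaining an infinite cluster on their own,
and it makes the branching matrix compact. Assortativity alone therefore does
not produce the BKT transition of growing networks. The thermodynamic limit is
determined by the joint degree distribution, with no further global
correlation of the kind suggested in Ref.~\cite{KimNoh}.

The same drift makes the non-percolating phase anomalous. Its cluster size
tail decays faster than every power and more slowly than every stretched
exponential. The leading behavior is set by $J$ alone and does not depend on
$p$ or $p_0$. The largest cluster is exponentially large in the maximum
degree. By contrast, in subcritical uncorrelated networks with power-law
degrees it is proportional to the maximum degree~\cite{Janson08}.

These laws are asymptotic, and we do not claim that they fit the published
data. The densities $0.12\le p\le0.24$ used in Ref.~\cite{Noh07} to locate the
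threshold all lie in the percolating phase. We have established $\tau=5/2$ for
the cumulative distribution $F(s)$, not pointwise for $n(s)$. The width of the
finite size critical window remains open, as does the question of whether
Eq.~(\ref{Rlambda}) is sharp at large $J$.

\end{document}
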